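# ECLIPSES AT ANY ANGULAR MOMENTUM

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We prove that a negative energy solution of the planar three-body problem, of any angular momentum and free of triple collision, has infinitely many eclipses unless it is bounded and its three sides eventually all turn in the same direction. At zero angular momentum we find an optimal bound for the time between eclipses of $d+1$ bodies in $\mathbb R^d$. It is Kepler's third law turned into an inequality. An example shows that four bodies in space with nonzero angular momentum can stay bounded without ever becoming coplanar.*

## 1. Eclipses at Any Angular Momentum.

Three bodies in the plane are in *eclipse* when they are collinear. Binary collisions are regularized as usual and count as eclipses. Let $x_k$ be the side of the triangle opposite body $k$, regarded as a vector, and let $c_k=x_k\wedge\dot x_k$. Call the solution *co-rotating* at a given instant if $c_1,c_2,c_3$ are all positive or all negative. The gravitational constant is $1$.

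**Theorem 1.** *Consider a solution of the planar three-body problem with energy $H<0$, arbitrary masses and arbitrary angular momentum. Set*
$$T_*=\frac{\sqrt2\,\pi}{|H|^{3/2}}\sum_{i<j}\frac{(m_im_j)^{3/2}}{(m_i+m_j)^{1/2}}.$$

*(a) If the solution is defined on $[t_0-T_*,t_0+T_*]$ and is not co-rotating at $t_0$, then it has an eclipse in this interval.*

*(b) If it has no triple collision for $t\ge0$, then either it has eclipses at arbitrarily large times, or it is bounded for $t\geq 0$ and co-rotating at all sufficiently large times.*

With $M$ the total mass, the angular momentum is
$$J=\frac{m_1m_2m_3}{M}\sum_k\frac{c_k}{m_k}.\tag{1}$$
So a solution with $J=0$ is never co-rotating. A solution which is bounded for all $t\ge0$ has $H<0$, by equation (2) below. Theorem 1 therefore contains the theorem of Montgomery [2001] that bounded solutions with $J=0$ and no triple collision have infinitely many eclipses. The second alternative in (b) does occur, for all masses, as the elliptic Lagrange solutions show.

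When $J=0$ we can give the optimal bound, in every dimension. For $d+1$ bodies in $\mathbb R^d$, an eclipse is an instant at which all bodies lie in one hyperplane. Write $r_{ij}$ for the mutual distances and
$$P=\sum_{i<j}m_im_j,\qquad U=\sum_{i<j}\frac{m_im_j}{r_{ij}},\qquad r=\frac PU .$$
Thus $r$ is a weighted harmonic mean of the distances. The *Lagrange homothety* is the solution in which a regular simplex expands from total collision and falls back to it.

**Theorem 2.** *Suppose a zero angular momentum solution for $d+1$ bodies in $\mathbb R^d$ has no eclipse for $0<t<T$. Define $\bar a$ by $1/\bar a=\frac1T\int_0^Tdt/r$. Then*
$$T\le2\pi\sqrt{\bar a^{\,3}/M}.$$
*Equality holds if and only if the solution is a Lagrange homothety with its total collisions at $0$ and $T$.*

Let $I$ be the moment of inertia about the center of mass and $K$ twice the kinetic energy, so that
$$H=K/2-U,\qquad \ddot I=4H+2U.\tag{2}$$
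The Lagrange homothety of energy $H<0$ lives for the time
$$T_L=2\pi\sqrt{a^3/M},\qquad a=P/(2|H|).$$

**Corollary.** *Consider a solution for $d+1$ bodies in $\mathbb R^d$ with zero angular momentum and $H<0$, bounded or not.*

*(a) Every closed time interval of length $\sqrt2\,T_L$ in its domain contains an eclipse.*

*(b) The clock $\tau=t+3\dot I/(8|H|)$ is strictly increasing. Over an open interval without eclipses it advances by at most $T_L$, with equality only for the Lagrange homothety. A bounded solution on $[0,\infty)$ has at least $T/T_L-O(1)$ eclipses in $[0,T]$.*

*(c) Counting collisions other than total collision as eclipses, the Lagrange homothety is the only such solution with no eclipse.*

The hypothesis on angular momentum cannot be removed in space.

**Theorem 3.** *For certain masses $(1,1,1,m)$, with $m$ near $0.31$, the four-body problem in $\mathbb R^3$ has a collision-free solution whose mutual distances are periodic and whose bodies are never coplanar.*

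## 2. Motivation.

Eclipses are meant to serve as the symbols of a symbolic dynamics, so one wants to know which solutions produce them, and how often. Nearly all of what is known concerns $J=0$.

Fujiwara et al. [2004] gave a second proof of Montgomery's theorem. Montgomery [2007] replaced boundedness by negative energy and proved part (c) of the Corollary for $d=2$. He expected that unbounded negative energy solutions have eclipses when $J\ne0$ as well. Theorem 1(b) confirms this.

Tsygvintsev [2023, 2024] introduced matrix Riccati equations into the subject. For three bodies with $J=0$ he bounded the wait for an eclipse in terms of the masses and the energy. For $J\ne0$ he found an open set of initial conditions leading to an instant at which either the positions or the velocities are collinear. His second paper closes by asking for an extension to nonzero angular momentum. Theorem 1(a) gives one, with true eclipses.

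In dimension $d$, Montgomery [2019] proved that a zero angular momentum solution with all $r_{ij}\le c$ has an eclipse in every time interval whose length is a fixed multiple of $(c^3/M)^{1/2}$. Theorem 2 replaces the maximum distance by a harmonic mean and identifies the extremal. The Corollary removes boundedness. Montgomery also observed that zero angular momentum is needed in even dimensions, where the regular simplex can rotate rigidly. Theorem 3 settles dimension three.

We borrow the Riccati equation from Tsygvintsev, and with it the discriminant inequality in Proposition 1, which he proved for $J=0$. The closest precedent for Proposition 2 is Link, Osburg, Scholz and Quaschner [2026]. They combine the torque equation for the sides with a kinematic identity to show that three equal masses dropped from rest keep the ordering of their distances.

Theorem 1 does not classify the co-rotating exceptions. When one mass dominates, they include invariant tori around the Lagrange solution. Montgomery [2007] asks whether, for nearly equal masses and $J\ne0$, the Lagrange solutions might be the only ones without eclipses. We have not been able to decide this. Nor do we know the best constant in part (a) of the Corollary, which lies between $T_L$ and $\sqrt2\,T_L$.

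## 3. Intuition.

The velocities of the sides of a nondegenerate triangle come from a linear vector field on the plane. If this field has a real eigenvector, then it stretches or shears the triangle, and no centrifugal effect supports the area against gravity. This is the case whenever the sides fail to co-rotate.

When $J\neq0$ the sides might hope to fall back into step before the area vanishes. The torques prevent this. If one side turns against the other two, then its angular momentum is repelled from zero. So the disagreement persists in at least one direction of time.

## 4. Two oscillators and a maximum principle.

The proofs of Theorems 1 and 2 rest on three propositions, which we prove in sections 8 and 9. Let $D=x_1\wedge x_2$ be twice the signed area of the triangle.

**Proposition 1.** *Between eclipses of a planar three-body solution, $z=|D|^{1/2}$ satisfies $\ddot z=-qz$, where at every instant which is not co-rotating*
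$$q\ge\frac12\sum_{i<j}\frac{m_i+m_j}{r_{ij}^3}.$$

**Proposition 2.** *Suppose a planar three-body solution has no eclipse in an open interval, and is not co-rotating at a time $t_0$ in that interval. Then it is co-rotating at no later time in the interval, or else at no earlier time.*

**Proposition 3.** *Between eclipses of a zero angular momentum solution for $d+1$ bodies in $\mathbb R^d$ there is a smooth function $\sigma(t)$ with*
$$\dot\sigma+\sigma^2\le-M/r^3.\tag{3}$$
*Equality holds throughout an interval only if the bodies form a regular simplex moving by homothety.*

We will use Sturm's comparison in the following form. A function with $\ddot z\le-k^2z$ cannot be positive on a closed interval $[t_0,t_0+\pi/k]$. Indeed, the integral of $(\ddot z+k^2z)\sin k(t-t_0)$ over that interval equals $k\,(z(t_0)+z(t_0+\pi/k))$.

## 5. Proof of Theorem 1.

**Part (a).** Let $\Gamma$ be the sum appearing in the definition of $T_*$. Hölder's inequality gives
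$$|H|\le U\le\Gamma^{2/3}\Big(\sum_{i<j}\frac{m_i+m_j}{r_{ij}^3}\Big)^{1/3}.$$
By Proposition 1, $q\ge|H|^3/(2\Gamma^2)=(\pi/T_*)^2$ at every instant which is not co-rotating.

Suppose there is no eclipse in $[t_0-T_*,t_0+T_*]$. By Proposition 2 the solution is nowhere co-rotating on one of the two halves of this interval. On that half $z>0$ and $\ddot z\le-(\pi/T_*)^2z$, contradicting Sturm's comparison.

**Part (b).** Suppose the eclipses stop. By (a), the solution is co-rotating from some time on. Let $\theta_k$ be a continuous argument of $x_k$. For large times $\theta_3$ is monotone. Also $\theta_1-\theta_3$ stays in an interval of length $\pi$, since there are no eclipses.

Suppose the largest distance tends to infinity along times $t_n\to\infty$. The smallest distance is at most $P/|H|$. Passing to a subsequence and relabelling, we may take it to be $r_{12}$. Put $x=x_3$, and let $y$ join the center of mass of bodies 1 and 2 to body 3. With $m=m_1+m_2$, and as long as $|x|\ll|y|$,
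$$\ddot x=-m\,x/|x|^3+f,\qquad f=O(|x|/|y|^3),\qquad\ddot y=O(|y|^{-2}).$$
Set $e=\frac12|\dot x|^2-m/|x|$. Then
$$H=\mu e+\tfrac12\nu|\dot y|^2+O(1/|y|),$$
where $\mu,\nu$ are the reduced masses. So at the times $t_n$, for large $n$, we have $e\le H/(2\mu)<0$ and $\nu|\dot y|^2\le2\mu|e|$.

Move $t_n$ to time zero, multiply lengths by $|e(t_n)|$, and multiply times by $|e(t_n)|^{3/2}$. We obtain a sequence of solutions with $e(0)=-1$, with $\dot y(0)$ bounded, and with $|y(0)|\to\infty$.

Now use Levi-Civita's variables $x=\zeta^2$, $dt=|\zeta|^2ds$. With primes for $s$-derivatives,
$$2\zeta''=e\zeta+|\zeta|^2\bar\zeta f,\qquad e'=2\,\mathrm{Re}(\bar\zeta\,\bar\zeta'f),\qquad 2|\zeta'|^2-e|\zeta|^2=m .$$
The initial values of $(\zeta,\zeta')$ lie on a fixed ellipsoid. While $\zeta,\zeta',e$ and $s$ stay bounded, so do $t$ and $\dot y$, and hence $f\to0$ uniformly. By Gronwall's inequality a subsequence of the $\zeta$'s converges, uniformly on bounded intervals of $s\geq 0$, to a nonzero solution $\zeta_\infty$ of $2\zeta''=-\zeta$.

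Choose $s_1\ge0$ with $\zeta_\infty(s_1)\ne0$, and let $s_2=s_1+\sqrt2\,\pi$. Then $\zeta_\infty(s_2)=-\zeta_\infty(s_1)$. So between $s_1$ and $s_2$ the argument of $\zeta$ changes by at least $\pi-o(1)$, and $\theta_3$ changes by at least $2\pi-o(1)$. During the same bounded time $x_1=y(0)+O(1)$, so $\theta_1$ changes by $o(1)$. This contradicts the confinement of $\theta_1-\theta_3$.

QED

## 6. Proof of Theorem 2.

We compare with the radial Kepler motion of duration $T$. Let $\varrho>0$ solve $\ddot\varrho=-M/\varrho^2$ on $(0,T)$ and vanish at both ends. In terms of the eccentric anomaly $E\in(0,2\pi)$,
$$\varrho=a_T(1-\cos E),\qquad dt=\sqrt{a_T/M}\;\varrho\,dE,\qquad T=2\pi\sqrt{a_T^3/M}.$$
In particular $\int_0^Tdt/\varrho=T/a_T$. Near $t=0$ we have $\varrho=O(t^{2/3})$, $\dot\varrho=O(t^{-1/3})$ and $\dot\varrho/\varrho=O(1/t)$, and similarly near $T$.

Take $\sigma$ from Proposition 3. It is decreasing, and $(1/\sigma)^{\cdot}\ge1$ wherever $\sigma\ne0$. Since it is finite on all of $(0,T)$,
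$$-\frac1{T-t}\le\sigma(t)\le\frac1t .$$
Hence $F=\sigma\varrho^2-\varrho\dot\varrho$ tends to zero at both ends. We compute
$$\dot F=(\dot\sigma+\sigma^2)\varrho^2-(\sigma\varrho-\dot\varrho)^2+\frac M\varrho\le M\Big(\frac1\varrho-\frac{\varrho^2}{r^3}\Big).$$
The inequality $w^3\ge3w-2$ for $w>0$, applied to $w=\varrho/r$, gives
$$\dot F\le3M\Big(\frac1\varrho-\frac1r\Big).$$
Integrating, we find that $1/r$ is integrable and that $T/\bar a\le T/a_T$. Thus $a_T\le\bar a$, which is the assertion.

Equality forces $r=\varrho$ and equality in (3) throughout. The solution is then a homothetic regular simplex with edge $\varrho$. Conversely, that solution has $r=\varrho$.

QED

## 7. Proof of the Corollary.

**Part (a).** Since $U\ge|H|$ we have $r\le2a$. By (3), the positive function $z=\exp\int\sigma\,dt$ satisfies $\ddot z\le-Mz/(2a)^3$. Sturm's comparison applies, and $\pi\sqrt{(2a)^3/M}=\sqrt2\,T_L$.

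**Part (b).** By (2),
$$\dot\tau=\frac{3U-2|H|}{4|H|}\ge\frac14 .$$
On an interval of length $T$ without eclipses, Theorem 2 and the inequality of the arithmetic and geometric means give
$$\int U\,dt\le\frac{PT}{a_T}=2|H|\,T^{1/3}T_L^{2/3}\le\frac{2|H|}{3}(T+2T_L).$$
So $\tau$ advances by at most $T_L$. Equality requires equality in Theorem 2, and the Lagrange homothety achieves it.

The function $\dot I$ is continuous through binary collisions. If there are $n$ eclipses in $[0,T]$, it follows that $\tau(T)-\tau(0)\le(n+1)T_L$. Suppose $I\le C$. From $\ddot I\ge-2|H|$ we get
$$-C\le I(T)-I(T-1)\le\dot I(T)+|H|.$$
Hence $\tau(T)\ge T-O(1)$, and $n\ge T/T_L-O(1)$.

**Part (c).** Suppose there is no eclipse on a maximal collision-free interval of existence. By (a) the interval is finite, say $(0,T)$. By Theorem 2, $U$ is integrable on it, and hence so is $K$. The configuration therefore has a limit at each end. By maximality both limits are collisions. We must show that if both are total, then the solution is the Lagrange homothety.

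Put $R^2=MI/P=P^{-1}\sum m_im_jr_{ij}^2$. Then $R\ge r$ and $K\ge(P/M)\dot R^2$. So $\dot R$ is square integrable, and $R^2=o(t)$ near $0$. Now $\ddot I$ is integrable, so $\dot I$ has a limit at $0$, and this limit must be zero. The same holds at $T$. By (2), $\int U\,dt=2|H|T$. In other words $\bar a=a$.

The opposite bound to Theorem 2 comes from the action, as in Gordon [1977]. With $\varrho$ as in section 6,
$$\frac d{dt}\Big(\frac{R^2\dot\varrho}{\varrho}\Big)\le\dot R^2-\frac{MR^2}{\varrho^3},$$
and $R^2\dot\varrho/\varrho$ tends to zero at both ends. Therefore
$$3|H|T=\int\Big(\frac K2+U\Big)dt\ge\frac P2\int\Big(\frac{R^2}{\varrho^3}+\frac2R\Big)dt\ge\frac{3P}2\int\frac{dt}\varrho=\frac{3PT}{2a_T}.$$
Thus $a_T\ge a=\bar a$, and we are in the equality case of Theorem 2.

QED

## 8. The turning of the sides: proofs of Propositions 1 and 2.

Let $q_k$ be the positions, with indices taken mod 3, and orient the sides by $x_k=q_{k+2}-q_{k+1}$. Then
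$$D=x_1\wedge x_2=x_2\wedge x_3=x_3\wedge x_1.$$
After a reflection we may assume $D>0$. Write $r_k=|x_k|$ and $\rho_k=r_k^{-3}$. Newton's equations read
$$\ddot x_1=-(m_2+m_3)\rho_1x_1+m_1(\rho_2x_2+\rho_3x_3),\tag{4}$$
together with their cyclic permutations.

**Proof of Proposition 1.** Let $B$ be the linear map of the plane with $\dot x_k=Bx_k$. Then $\dot D=D\,\mathrm{tr}B$. By (4),
$$\ddot D=2D\det B-D\sum_k(M-m_k)\rho_k .$$
It follows that $\ddot z=-qz$ with
$$q=\frac14\big((\mathrm{tr}B)^2-4\det B\big)+\frac12\sum_k(M-m_k)\rho_k .$$

The quadratic form $x\mapsto x\wedge Bx$ takes the value $c_k$ at $x_k$. If the instant is not co-rotating, this form is not definite, so it vanishes at some $x\ne0$. That $x$ is a real eigenvector of $B$. Hence $(\mathrm{tr}B)^2\ge4\det B$.

QED

**Proof of Proposition 2.** Wedging (4) with $x_1$ gives the torque equation
$$\dot c_1=m_1D\,(\rho_2-\rho_3).$$
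So the critical points of $c_1$ are the instants at which $r_2=r_3$. We compute $\ddot c_1$ at such an instant.

Let $A_k$ be the interior angle at body $k$. Modulo $2\pi$ we have $\theta_2-\theta_1=\pi-A_3$ and $\theta_1-\theta_3=\pi-A_2$. The law of sines says $r_2/r_3=\sin A_2/\sin A_3$. When $r_2=r_3$ the angles $A_2,A_3$ have a common value $A<\pi/2$, and
$$\frac d{dt}\log\frac{r_2}{r_3}=\cot A\,(\dot A_2-\dot A_3)=\cot A\,(\dot\theta_2+\dot\theta_3-2\dot\theta_1).$$
Since $\dot\theta_k=c_k/r_k^2$, we conclude that at every critical point of $c_1$,
$$\ddot c_1=3m_1D\rho_2\cot A\,\Big(\frac{2c_1}{r_1^2}-\frac{c_2}{r_2^2}-\frac{c_3}{r_3^2}\Big).\tag{5}$$

Now set
$$j=\sum_k\frac{c_k}{m_k},\qquad N(t)=\sum_k\frac{|c_k|}{m_k}.$$
By (1), $j$ is constant. If $j=0$, no instant is co-rotating and we are done. Assume $j\ne0$. We have $N\ge|j|$, with equality at every co-rotating instant.

*We claim that $N$ has no local maximum at an instant which is not co-rotating.* At such an instant we can relabel cyclically and choose $\epsilon=\pm1$ so that
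$$\epsilon c_1\ge0,\qquad\epsilon c_2\le0,\qquad\epsilon c_3\le0 .$$
The smooth function
$$\epsilon\Big(\frac{c_1}{m_1}-\frac{c_2}{m_2}-\frac{c_3}{m_3}\Big)=\epsilon\Big(\frac{2c_1}{m_1}-j\Big)$$
is everywhere at most $N$, and equals $N$ at this instant. If $N$ had a local maximum there, so would $\epsilon c_1$. But the $c_k$ are not all zero, so (5) gives $\epsilon\ddot c_1>0$. This proves the claim.

In particular $t_0$ is not a local maximum. So there are times $t_n\to t_0$ with $N(t_n)>N(t_0)$. We may suppose that they all lie on one side of $t_0$, say $t_n>t_0$.

Suppose some $t'>t_0$ in the interval is co-rotating. The maximum of $N$ on $[t_0,t']$ exceeds $N(t_0)$, and $N(t_0)\ge|j|=N(t')$. The maximum is therefore attained at an interior point where $N>|j|$. That point is not co-rotating, contrary to the claim.

QED

## 9. The regular simplex as a test configuration: proof of Proposition 3.

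Put the center of mass at the origin. Give the $d$-dimensional space
$$\mathcal E=\Big\{\xi\in\mathbb R^{d+1}:\sum m_i\xi_i=0\Big\}$$
the inner product $\sum m_i\xi_i\eta_i$. A configuration is a linear map $X:\mathbb R^d\to\mathcal E$, defined by $(Xv)_i=v\cdot q_i$. It is invertible exactly when there is no eclipse. Newton's equations become $\ddot X=-\mathcal AX$, where $\mathcal A$ is the symmetric operator on $\mathcal E$ with
$$\langle\mathcal A\xi,\xi\rangle=\sum_{i<j}\frac{m_im_j}{r_{ij}^3}(\xi_i-\xi_j)^2 .$$

The angular momentum vanishes when $\langle Xv,\dot Xw\rangle=\langle\dot Xv,Xw\rangle$ for all $v,w$. This says that $S=\dot XX^{-1}$ is symmetric. Differentiating $S$ gives
$$\dot S+S^2+\mathcal A=0 .$$

Let $Y$ be a fixed regular simplex with unit edges. In the Frobenius inner product,
$$\|Y\|^2=\frac PM,\qquad\langle Y,\mathcal AY\rangle=\sum_{i<j}\frac{m_im_j}{r_{ij}^3}.$$
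Define $\sigma=\langle Y,SY\rangle/\|Y\|^2$. Since $S$ is symmetric,
$$\dot\sigma=-\frac{\|SY\|^2}{\|Y\|^2}-\frac MP\sum_{i<j}\frac{m_im_j}{r_{ij}^3}\le-\sigma^2-\frac M{r^3}.$$
We have used the Cauchy–Schwarz inequality on the first term, and Jensen's inequality with weights $m_im_j/P$ on the second.

Equality requires that all $r_{ij}$ be equal and that $SY=\sigma Y$. Since $Y$ is invertible, the latter means $\dot X=\sigma X$.

QED

## 10. Four bodies which are never coplanar: proof of Theorem 3.

We perturb the relative equilibrium formed by an equilateral triangle of unit masses with a mass $m$ at its center. Periodic orbits near such configurations were studied by García-Azpeitia and Ize [2013]. We choose $m$ so that a horizontal and a vertical oscillation resonate. Their product then lifts the central body off the plane of the other three.

**10.1. The equation.** Let $p_k\in\mathbb C\times\mathbb R$, for $k$ mod 3, be the positions of the unit masses relative to the central one. With $f(p)=p/|p|^3$,
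$$\ddot p_k+mf(p_k)+\sum_jf(p_j)+\sum_{j\ne k}f(p_k-p_j)=0.\tag{6}$$
Set $\omega=e^{2\pi i/3}$, $\kappa=1/\sqrt3$ and $\Omega^2=m+\kappa$. We look for solutions
$$p_k=\big(e^{i\Omega t}\omega^ku(\phi_k),\ v(\phi_k)\big),\qquad\phi_k=\lambda\Omega t-2\pi k/3 .$$
Here $u(\phi)=\sum u_ne^{in\phi}$ has real coefficients, and $v$ is real, even and $2\pi$-periodic.

By symmetry, equation (6) for $k=0$ implies the other two. After removing the factor $e^{i\Omega t}$ it takes the form $\mathcal F(u,v,\lambda,m)=0$. Near $(u,v)=(1,0)$ the map $\mathcal F$ is smooth from the Sobolev space $H^2$ to $L^2$. It preserves the stated symmetry class because (6) is reversible. Moreover $\mathcal F(1,0,\lambda,m)=0$ for all $\lambda$ and $m$.

**10.2. The linearization.** Let $L(\lambda,m)$ be the derivative of $\mathcal F$ in $(u,v)$ at $(1,0)$. It splits into Fourier blocks. Write $x=n\lambda$.

The vertical mode $\cos n\phi$ is multiplied by $\Omega^2(1-x^2)$ if $3\nmid n$, and by $m+3-\Omega^2x^2$ if $3\mid n$.

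For the horizontal modes use
$$f(p(1+\eta))=f(p)\big(1-\tfrac12\eta-\tfrac32\bar\eta\big)+O(|\eta|^2).$$
The mode $u_0$ is multiplied by $-3\Omega^2$. If $n\neq0$ and $3\mid n$, the pair $(u_n,u_{-n})$ keeps the triangle equilateral and centered. Its block is that of the Kepler problem, with determinant $\Omega^4x^2(x^2-1)$.

If $n\equiv2$ mod 3, the pair $(u_n,u_{-n})$ displaces $p_k$ in the rotating frame by $\omega^{-k}Z+W$, where $Z=u_ne^{in\phi_0}$ and $W=u_{-n}e^{-in\phi_0}$. The three force terms of (6) change respectively by
$$-\tfrac m2\big(\omega^{-k}(Z+3\bar W)+W+3\bar Z\big),\qquad-\tfrac32(W+3\bar Z),\qquad-\tfrac\kappa2\,\omega^{-k}Z .$$
So the block is the negative of
$$\begin{pmatrix}\Omega^2\big((x+1)^2+\frac12\big)&\frac32m\\[2pt] \frac32(m+3)&\Omega^2(x-1)^2+\frac12(m+3)\end{pmatrix}.\tag{7}$$

Take $\lambda=1$. If $n\equiv2$ and $n\ne-1$, then $|n+1|\ge3$, and the determinant of (7) is positive because $\Omega^2>m$. For $n=-1$ the determinant is
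$$\tfrac14\big(\kappa(8\kappa+3)-(24-17\kappa)m\big).$$
It has a simple zero at
$$m_*=\frac{\kappa(8\kappa+3)}{24-17\kappa}=0.310\ldots$$

At $(\lambda,m)=(1,m_*)$ exactly two blocks are singular: this one, and the vertical block $n=1$. The blocks grow like $n^2$, so $L$ is Fredholm of index zero. Its kernel is spanned by
$$\psi_1=(\alpha e^{-i\phi}+e^{i\phi},\,0),\qquad\psi_2=(0,\,\cos\phi).$$
The second row of (7) gives
$$3\alpha+1=-\frac{8\Omega^2}{m_*+3}\ne0.\tag{8}$$

**10.3. The branch.** We use the rescaling of Crandall and Rabinowitz [1971]. Let $\psi=\psi_1+\psi_2$, let $w$ range over a closed complement of the kernel, and consider
$$\varepsilon^{-1}\mathcal F\big((1,0)+\varepsilon(\psi+w),\lambda,m\big)=0 .$$
The left side extends smoothly to $\varepsilon=0$, where it equals $L(\lambda,m)(\psi+w)$.

The cokernel of $L(1,m_*)$ has one vertical and one horizontal direction. The vertical component of $\partial_\lambda L\,\psi$ is $-2\Omega^2\ne0$, and that of $\partial_mL\,\psi$ is zero. The horizontal component of $\partial_mL\,\psi$ is nonzero, because the zero $m_*$ is simple. Hence the derivative in $(w,\lambda,m)$ at $(0,1,m_*)$ is an isomorphism.

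The implicit function theorem now gives solutions for all small $\varepsilon$, with $\lambda=1+O(\varepsilon)$, $m=m_*+O(\varepsilon)$ and
$$u=1+\varepsilon(\alpha e^{-i\phi}+e^{i\phi})+O(\varepsilon^2),\qquad v=\varepsilon\cos\phi+O(\varepsilon^2).$$
They are collision-free and their mutual distances are periodic.

**10.4. The volume.** Write $v_k=v(\phi_k)$ and $\bar v=\frac13\sum v_k$. Then $\bar v=O(\varepsilon^2)$, and $\bar v$ contains only modes divisible by 3. Average the vertical part of (6) over $k$, using
$$|p_k|^{-3}=1-3\varepsilon(\alpha+1)\cos\phi_k+O(\varepsilon^2).$$
The result is
$$\lambda^2\Omega^2\bar v''+(m+3)\bar v=\tfrac32(m+3)(\alpha+1)\varepsilon^2+O(\varepsilon^3).$$
The operator on the left is invertible on modes divisible by 3, so
$$\bar v=\tfrac32(\alpha+1)\varepsilon^2+O(\varepsilon^3).$$

The wedge product of the horizontal parts of $p_{k+1}$ and $p_{k+2}$ is
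$$\tfrac{\sqrt3}2(1-2\varepsilon\cos\phi_k)+O(\varepsilon^2).$$
Expanding the determinant along the vertical coordinates, we find, uniformly in time,
$$\det(p_0,p_1,p_2)=\tfrac{3\sqrt3}2(\bar v-\varepsilon^2)+O(\varepsilon^3)=\tfrac{3\sqrt3}4(3\alpha+1)\,\varepsilon^2+O(\varepsilon^3).$$
By (8), for small $\varepsilon\ne0$ this never vanishes.

QED
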